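\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ox}{\overline{x}}

\begin{document}
\title{Classification of lattice equations of type Q by algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler's partial difference equation Q4 is the source of the elliptic Painlev\'e equation of Ramani, Carstea and Grammaticos.
We show that Q4 is singled out by degree growth alone.
A multi-affine equation of type Q on the square lattice, with constant or periodic coefficients, has zero algebraic entropy if and only if M\"obius transformations turn it into one of the equations Q1--Q4 of Adler, Bobenko and Suris.
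No symmetry or consistency is assumed.
For arbitrary coefficients, Q1--Q4 are exactly the equations of type Q with the least possible degrees.
We also classify the elliptic equations $Q_j(y_j,y_{j+p},y_{j+q},y_{j+p+q})=0$ of zero entropy for coprime $p,q\geq40$.
They are all reductions of Q4, and none of them is of Painlev\'e type.
\end{abstract}
\maketitle

\section{Introduction}

Joshi and Nakazono \cite{JN} found a companion to Sakai's elliptic Painlev\'e equation \cite{Sakai}, attached to a different class of translations on the $E_8^{(1)}$ lattice.
They started from an equation of Ramani, Carstea and Grammaticos \cite{RCG}, which in turn comes from Adler's partial difference equation Q4 \cite{Adler}.
This moves the question of uniqueness up one level.
Is Q4 the only integrable elliptic equation on the square lattice?
Does the passage from Q4 to an elliptic Painlev\'e equation have counterparts of high order?

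We study these questions for lattice systems
\begin{equation}\label{eqn:lattice}
 Q_{m,n}(x_{m,n},x_{m+1,n},x_{m,n+1},x_{m+1,n+1})=0,
\end{equation}
where each $Q_{m,n}$ is a complex polynomial of degree one in each argument.
Integrability means zero algebraic entropy: the degrees of the $x_{m,n}$ in the initial values grow subexponentially.
We assume only that each $Q_{m,n}$ is of \emph{type Q} in the sense of \cite{ABS09}.
This condition, recalled in Definition \ref{def:typeQ}, holds on a dense Zariski open subset of the 16-dimensional space of such polynomials.
The polynomials whose singular curves are smooth are called \emph{elliptic}.

Our main result is that a system of type Q with constant or periodic coefficients is integrable if and only if it is M\"obius equivalent to one of the equations Q1--Q4 of Adler, Bobenko and Suris (Theorem \ref{thm:periodic}).
In particular, Q4 is the only integrable elliptic one.
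For arbitrary coefficients, we show that Q1--Q4 minimize the degrees, and that they are recognized by one degree computation on each $2\times2$ block (Theorem \ref{thm:general}).

We then turn to the ordinary difference equations
\begin{equation}\label{eqn:ode}
 Q_j(y_j,y_{j+p},y_{j+q},y_{j+p+q})=0,\qquad j\geq0.
\end{equation}
The equation of \cite{RCG} has this shape with $p=q=1$, and its coefficients drift along an elliptic curve.
For coprime $p,q\geq40$, we prove that every integrable elliptic equation \eqref{eqn:ode}, with coefficients of additive, multiplicative or elliptic type, is a periodic reduction of Q4 and admits no such drift (Theorem \ref{thm:ode}).

\subsection{Background}
For second-order ordinary difference equations, degree growth is tied to geometry by the work of Diller and Favre \cite{DF} and Mase \cite{Mase18}.
For partial difference equations, the standard classification rests on a different notion, consistency around a cube.
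It was carried out by Adler, Bobenko and Suris (ABS), first under symmetry assumptions \cite{ABS03} and then, for type Q, without them \cite{ABS09}.

Algebraic entropy \cite{BV} was extended to lattices in \cite{TGR,Viallet06}.
Computation gives the degrees $1,3,7,17,41,\dots$ for a generic equation and $1,3,7,13,21,\dots$ for Q4 \cite{Viallet06,Viallet09}.
Hietarinta and Viallet \cite{HV} searched for integrable equations by imposing a factorization on a $2\times2$ block.
Roberts and Tran \cite{RT} derived quadratic growth for many equations from a conjecture on common factors, and Mase \cite{Mase24} developed a rigorous way to compute degrees from singularity patterns.
To our knowledge, it was not known whether zero entropy forces an equation of type Q into the ABS list.
The difficulty is that a singularity which escapes early confinement might still be confined later.

Several ideas below come from earlier work.
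Singular curves, and their matching along edges, are the main tool of \cite{ABS09}.
The singularities of Q1--Q4 were described by Atkinson \cite{Atkinson}.
Singularity confinement goes back to \cite{GRP}, and computing degrees by counting singular values is Halburd's method \cite{Halburd}.
What we add is a bound on all cancellations, early or late, by the orders of vanishing of Jacobians.

\subsection{Plan of the paper}
In \S\ref{sec:flat}, we characterize the ABS equations by a condition at each vertex.
In \S\ref{sec:degree}, we relate this condition to degree growth and prove the classification on the lattice.
Equation \eqref{eqn:ode} is treated in \S\ref{sec:ode}, and \S\ref{sec:conclusion} lists what remains open.
Appendix \ref{app} collects standard facts about Q1--Q4.

\section{Singular curves and flat vertices}\label{sec:flat}

In this section, we attach four curves to each vertex, and show that they fit together precisely for the ABS equations.

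On the face $F=(m,n)$, we write $x_0,x_1,x_2,x_3$ for the arguments in \eqref{eqn:lattice}, in that order.
Its edges are thus $01$, $02$, $13$ and $23$.
All variables range over $\bbP^1$.
Local computations are made in a chart, $x$ or $1/x$, in which the value considered is finite.

Let $\{i,j,k,l\}=\{0,1,2,3\}$, and let $M_{ij}(x_i,x_j)$ be the $2\times2$ matrix of $Q$ as a bilinear form in $x_k,x_l$.
Put
\[
 h_{ij}=-\det M_{ij},\qquad C_{ij}=\{h_{ij}=0\},\qquad s_l=\partial Q/\partial x_l .
\]
The form $h_{ij}$ has bidegree $(2,2)$, and
\begin{equation}\label{eqn:hss}
 h_{ij}=s_ks_l\quad\text{on}\quad Y=\{Q=0\}\subset(\bbP^1)^4.
\end{equation}
Writing $Q=Ax_l+B$, we define the \emph{singular curve} $Z_l=\{A=B=0\}\subset(\bbP^1)^3$.
Its preimage in $Y$ is $\{s_l=0\}$.
All these loci are regarded as schemes.

\begin{definition}\label{def:typeQ}
The polynomial $Q$ is of \emph{type Q} if, for each edge $ij$, the locus $C_{ij}\subset\bbP^1\times\bbP^1$ contains no horizontal or vertical line.
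It is \emph{elliptic} if these four curves are smooth.
\end{definition}

\begin{lemma}\label{lem:curves}
Let $Q$ be of type Q. For every pair $ij$, the following hold.
\begin{enumerate}
\item[(i)] $M_{ij}$ vanishes nowhere, and so defines a finite morphism $\bbP^1\times\bbP^1\to\bbP^3$.
\item[(ii)] Each component of $C_{ij}$ has bidegree $(1,1)$ or $(2,2)$.
\item[(iii)] The projection $Z_l\to C_{ij}$ is an isomorphism. Locally, $Z_l$ is defined by $h_{ij}=0$ and $x_k=\phi(x_i,x_j)$, with $\phi$ regular.
\item[(iv)] If $Q$ is elliptic, then $C_{ij}$ and $Y$ are smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M_{ij}(a,b)=0$, then $Q|_{x_i=a}$ is divisible by $x_j-b$.
Hence $h_{ik}$ and $h_{il}$ vanish on $x_i=a$.
One of $ik$, $il$ is an edge, so this is impossible, and (i) follows.

If $h_{ij}$ vanishes on $x_i=a$, then $M_{ij}(a,\cdot)$ is a pencil of matrices of rank one.
Such matrices share a left or a right kernel, which gives a zero of $M_{ik}$ or $M_{il}$.
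This proves (ii).

The curve $Z_l$ is defined by the condition that $x_k$ lie in the kernel of $M_{ij}$.
Locally this matrix has an invertible entry, which gives (iii).
In particular, the six curves $C_{ij}$ are isomorphic.
Finally, $h_{ij}=s_ks_l-Q\,\partial_k\partial_lQ$ identically, so a singular point of $Y$ lies over a singular point of $C_{ij}$.
\end{proof}

Let $v$ be a vertex of the lattice.
Each of the four faces at $v$ has a singular curve in the variables at $v$ and at two of its neighbors.
We call these \emph{the four curves at $v$}.

\begin{definition}
The vertex $v$ is \emph{flat} if there is a subscheme $E_v\subset(\bbP^1)^5$, in the variables at $v$ and its four neighbors, which projects isomorphically onto each of the four curves at $v$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that a morphism $T\to(\bbP^1)^5$ satisfies the equations of the four curves at $v$, and has schematically dense image in one of them.
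Then $v$ is flat.
\end{lemma}

\begin{proof}
If the image is dense in the curve of one face, it is dense in the two edge curves of that face at $v$.
These are then contained in the corresponding edge curves of the adjacent faces, and are equal to them because the bidegrees agree.
By Lemma \ref{lem:curves}(iii), the image is dense in the curves of the adjacent faces, and so in all four.
By the same lemma, $T$ maps into the graph of a morphism defined on any one of the four curves.
Each of these graphs is therefore the schematic image of $T$, which we take as $E_v$.
\end{proof}

Let $Q^{\alpha,\beta}$ be one of the families in Appendix \ref{app}.
We call \eqref{eqn:lattice} an \emph{ABS system} if M\"obius transformations, one at each vertex, bring it to the form $Q^{\alpha_m,\beta_n}=0$.

\begin{proposition}\label{prop:ABS}
A system of type Q on $\bbZ^2$, or on a rectangle with sides at least $2$, is an ABS system if and only if all its interior vertices are flat.
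\end{proposition}

\begin{proof}
We use the curve $E$, the maps $f_\alpha:E\to\bbP^1$ and the facts (A1)--(A3) of Appendix \ref{app}.
In an ABS system, the image of $(f_0,f_{\alpha_{m-1}},f_{\alpha_m},f_{\beta_{n-1}},f_{\beta_n})$ serves as $E_{(m,n)}$, by (A1) and (A2).

Conversely, assume flatness and take an interior vertex $o$ as origin.
By (A3), we can identify $E_o$ with one of the curves $E$, and normalize its five variables to be $f_0,f_{\alpha_{-1}},f_{\alpha_0},f_{\beta_{-1}},f_{\beta_0}$.
Now move outwards along an axis to the next interior vertex $v$.
The curve of the edge just traversed is the image of some $(f_0,f_\alpha)$, and it is symmetric by (A1).
So we can identify $E_v$ with $E$ in such a way that $x_v=f_0$ and the preceding variable is $f_\alpha$.
Then (A3) normalizes the following variable.
This fixes the variables on both axes and defines all $\alpha_m$ and $\beta_n$.

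Next, we treat the faces in order of increasing distance from $o$.
Let $v$ be the corner of $F=(m,n)$ nearest to $o$.
On $E_v$, the variables of $F$ at $v$ and at its two neighbors are $f_0,f_{\alpha_m},f_{\beta_n}$.
For $v=o$ this holds by construction.
Otherwise it follows from the normalization on the axes and from (A1), (A2), applied to the faces at $v$ already treated.
Thus $Q_F$ and $Q^{\alpha_m,\beta_n}$ have the same singular curve at $v$.

This curve is a complete intersection $A=B=0$ of trilinear forms, so it determines the span of $A$ and $B$.
Hence the two equations differ by a M\"obius transformation at the corner opposite to $v$.
That variable has not yet been normalized, so we can make them equal.
\end{proof}

\section{Degree growth on the lattice}\label{sec:degree}

In this section, we compute the degrees of a system of type Q in terms of its unconfined singularities, and deduce the classification.

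A \emph{staircase} in a rectangle is a path from its upper left to its lower right corner, with steps $(1,0)$ and $(0,-1)$.
Take the values on a staircase $\Sigma$ as independent variables.
Each $x_v$ on or above $\Sigma$ is then a rational function on $X=(\bbP^1)^\Sigma$.
Its \emph{degree} $d_v$ is the sum of its degrees in the individual initial values.
We order vertices and faces componentwise, and let $N_v$ be the number of faces above $\Sigma$ whose upper right corner is $\leq v$.

The \emph{level} of $(m,n)$ is $m+n$.
For initial values on the levels $-1$ and $0$, let $d(k)$ be the largest degree on level $k$.
The \emph{algebraic entropy} is $\limsup k^{-1}\log d(k)$.

\begin{theorem}\label{thm:periodic}
Consider a system of type Q on $\bbZ^2$ whose coefficients are periodic in $m$ and $n$.
If it is an ABS system, then $d(k)=k^2+k+1$.
Otherwise its entropy is positive, and for constant coefficients it is at least $\frac13\log3$.
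\end{theorem}

\begin{theorem}\label{thm:general}
Consider a system of type Q on $\bbZ^2$ with arbitrary coefficients.
\begin{enumerate}
\item[(i)] For every staircase, $d_v\geq1+2N_v$. Equality holds for ABS systems.
\item[(ii)] Put initial values on the left and lower sides of a $2\times2$ block of faces. The degree at the upper right corner is $9$ if the center is flat, and at least $11$ otherwise. So the system is ABS if and only if this degree is $9$ for every block.
\item[(iii)] If all $h_{ij}$ are irreducible and the entropy is zero, then the system is ABS on arbitrarily large squares.
\end{enumerate}
\end{theorem}

Let $D\subset X$ be a prime divisor, $\deg D$ its total degree and $\nu$ the order of vanishing along it.
We write $\ox_v$ for the restriction of $x_v$ to $D$, and put $\sigma_i(F)=\nu(s_i)\geq0$ for each face $F$.
On $Y$, the function $s_i$ is the local form of a section of the line bundle of degree $-1$ in $x_i$ and degree $1$ in the other variables.
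Therefore
\begin{equation}\label{eqn:count}
 \sum_D\deg D\cdot\sigma_i(F)=d_0+d_1+d_2+d_3-2d_i,
\end{equation}
where $d_0,\dots,d_3$ are the degrees at the corners of $F$.

Moving a staircase across a face replaces $x_0$ by $x_3$.
This is a birational map with Jacobian $-s_0/s_3$.
For a staircase $\Sigma'$ above $\Sigma$, it follows that
\begin{equation}\label{eqn:jac}
 a(\Sigma'):=\nu\Big(\bigwedge_{v\in\Sigma'}dx_v\Big)
 =\sum_{F\text{ between }\Sigma,\,\Sigma'}\big(\sigma_0(F)-\sigma_3(F)\big)\geq0.
\end{equation}
If $a(\Sigma')=0$, the change of variables is an isomorphism at the generic point of $D$.
In that case $D$ is also a prime divisor in the variables on $\Sigma'$.

We call $F$ \emph{singular} for $D$ if $\sigma_0(F)+\sigma_3(F)>0$.
By \eqref{eqn:hss}, this means that $(\ox_1,\ox_2)\in C_{12}$.

\begin{lemma}\label{lem:diagonal}
The faces above $\Sigma$ that are singular for $D$ lie on a single diagonal $m-n=\mathrm{const}$.
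On each of them, $\ox_1$ and $\ox_2$ are non-constant.
\end{lemma}

\begin{proof}
Take a minimal singular face and place it at $(0,0)$.
Move $\Sigma$ across all smaller faces.
This keeps $a=0$, so in the new variables $D$ is a component of $h_{12}(x_{1,0},x_{0,1})=0$.
The remaining faces with $m<0$ are computed from initial values other than $x_{1,0}$.
These stay algebraically independent on $D$, so those faces are not singular.
The same holds for $n<0$.
We may therefore take the initial values on the two positive half-axes, with the same equation for $D$.

For $m\geq1$, let $K_m$ be the field generated by the $\ox_{i,0}$ with $i\leq m$ and all the $\ox_{0,j}$.
Then $\ox_{i,j}\in\bbP^1(K_m)$ for $i\leq m$, since $x_{i,j}$ and the equation of $D$ involve only those initial values.
We prove by induction on $n$ that
\begin{equation}\label{eqn:fresh}
 \begin{gathered}
 \ox_{n+1,n}\text{ is non-constant, and}\\
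 \ox_{m+1,n}\text{ is transcendental over }K_m\text{ for }m>n.
 \end{gathered}
\end{equation}
For $n=0$ this follows from Lemma \ref{lem:curves}(ii).

Assume \eqref{eqn:fresh}, and consider a face $(m,n)$ with $m>n$ whose left edge $(\ox_0,\ox_2)$ is a non-constant point.
This point is defined over $K_m$, while $\ox_1$ is transcendental over $K_m$.
There are two cases.
\begin{enumerate}
\item[(a)] The left edge lies on $C_{02}$.
Then $Q$ splits over $K_m$ into a factor in $x_1$ and a factor in $x_3$, and only the second can vanish.
So $(\ox_0,\ox_2,\ox_3)$ is a generic point of a component of $Z_1$.
Hence $\ox_3$ lies in $K_m$ and is non-constant.
\item[(b)] The left edge does not lie on $C_{02}$.
Then $\ox_3$ is a M\"obius transform of $\ox_1$ over $K_m$, and so is transcendental over $K_m$.
By Lemma \ref{lem:curves}(i), this transformation is non-constant.
Its graph therefore lies in no curve defined over $\bbC$.
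\end{enumerate}
In both cases $\ox_1$ and $\ox_3$ are algebraically independent over $\bbC$, so the next face in the row falls under (b).
Starting at $m=n+1$, we obtain \eqref{eqn:fresh} for $n+1$.

By \eqref{eqn:fresh} and Lemma \ref{lem:curves}(ii), no face with $m>n$ is singular.
Exchanging $m$ and $n$ completes the proof.
\end{proof}

For a face $F$ above $\Sigma$, define
\[
 u_F=\sum_{G}\big(\sigma_0(G)-\sigma_3(G)\big)-\sigma_3(F),\qquad
 U_F=\sum_D\deg D\cdot u_F,
\]
where $G$ runs over the faces above $\Sigma$ that precede $F$ on its diagonal.
The number $u_F$ measures how much of the singularity along $D$ is still unconfined at $F$.
By \eqref{eqn:count}, the sum over $G$ contributes a telescoping sum to $U_F$, with value $2(d_0-1)$.
Hence
\begin{equation}\label{eqn:box}
 d_0-d_1-d_2+d_3=2+U_F .
\end{equation}
Summing over the faces counted by $N_v$ gives
\begin{equation}\label{eqn:formula}
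 d_v=1+2N_v+\sum_F U_F .
\end{equation}

\begin{lemma}\label{lem:positive}
We have $u_F\geq0$.
Moreover, $u_F\geq\nu(g)-1$ for each irreducible factor $g(x_1,x_2)$ of the form $h_{12}$ of $F$.
\end{lemma}

\begin{proof}
If the diagonal of $F$ has no singular face, then $u_F=\nu(g)=0$.
Otherwise Lemma \ref{lem:diagonal} and \eqref{eqn:jac} give
\begin{equation}\label{eqn:ua}
 u_F+\sigma_3(F)=a(\Sigma')
\end{equation}
for every staircase $\Sigma'$ above $\Sigma$ that contains the left and lower edges of $F$.
This settles the case where $F$ is not singular.

If $F$ is singular, then $(\ox_1,\ox_2)$ is the generic point of one component $g=0$.
We may use $x_1$, $g$ and $x_0-\phi(x_1,x_2)$ as local coordinates, with $\phi$ from Lemma \ref{lem:curves}(iii) if $\sigma_3(F)>0$, and $\phi=0$ otherwise.
The last two vanish to orders at least $\nu(g)$ and $\sigma_3(F)$.
Hence $a(\Sigma')\geq\nu(g)+\sigma_3(F)-1$.
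\end{proof}

Now fix a vertex $v$ whose four faces lie above $\Sigma$.
Let $F$ and $F'$ be its lower left and upper right faces, and $G$ and $G'$ its lower right and upper left faces.
Denote the values at its neighbors by $x_{\rm N},x_{\rm S},x_{\rm E},x_{\rm W}$.
By definition,
\begin{equation}\label{eqn:step}
 u_{F'}=u_F+\sigma_0(F)-\sigma_3(F').
\end{equation}

\begin{lemma}\label{lem:vertex}
If $v$ is flat, then $U_{F'}=U_F$.
If $v$ is not flat, then, in terms of the degrees at the corners of $F$,
\begin{equation}\label{eqn:defect}
 2U_F+U_{F'}\geq d_3-d_0+(\epsilon-1)(d_1+d_2),
\end{equation}
where $\epsilon=2$ if the form $h_{12}$ of $F$ is irreducible, and $\epsilon=1$ otherwise.
\end{lemma}

\begin{proof}
Let $v$ be flat.
Suppose that $\sigma_0(F)\geq\mu>0$, and work modulo the $\mu$th power of the ideal of $D$.
The triple $(x_v,x_{\rm W},x_{\rm S})$ lies on $Z_0(F)$, so it lifts to a point $P$ of $E_v$.
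Hence the form $h_{02}=s_1s_3$ of $G$ vanishes.
By Lemma \ref{lem:diagonal}, $s_3$ is a unit on $G$, so $(x_v,x_{\rm S},x_{\rm E})$ lies on $Z_1(G)$.
By Lemma \ref{lem:curves}(iii), $x_{\rm E}$ is the corresponding coordinate of $P$.
The same holds for $x_{\rm N}$, and so $\sigma_3(F')\geq\mu$.
The argument also runs from $F'$ to $F$.
Thus $\sigma_0(F)=\sigma_3(F')$, and $u_{F'}=u_F$.

Now let $v$ be non-flat.
Take the values on the left and lower sides of the block around $v$ as variables.
An irreducible factor $g$ of $h_{12}(x_{\rm S},x_{\rm W})$, of multiplicity $\mu$, defines a prime divisor $D_g$.
Along it, $\sigma_3(F)=0$ and $\sigma_0(F)=\mu$.
We claim that $\sigma_3(F')<\mu$ along $D_g$ for at least one $g$.

Suppose not. Then $x_{\rm E}\equiv\phi(x_v,x_{\rm N})$ modulo $g^\mu$ for every $g$.
Neither $g$ nor the right-hand side involves the variable at the lower right corner of the block.
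Differentiating with respect to that variable gives $\sigma_1(G)\geq\mu$.
Similarly, $\sigma_2(G')\geq\mu$.
So the equations of all four curves at $v$ hold modulo $g^\mu$.
As $g$ varies, these thickened generic points of the $D_g$ have schematically dense image in $Z_0(F)\cong C_{12}$.
Lemma \ref{lem:criterion} then makes $v$ flat, which proves the claim.

Fix a factor $g$ as in the claim.
We show that, for every prime divisor $D\subset X$,
\begin{equation}\label{eqn:local}
 \nu(g)-\sigma_3(F)\leq2u_F+u_{F'} .
\end{equation}
This follows from Lemma \ref{lem:positive} unless $\nu(g)=1$ and $\sigma_3(F)=u_F=0$.
In that case, \eqref{eqn:ua} gives $a(\Sigma')=0$ for a staircase containing the left and lower sides of the block.
So $D$ is the divisor $D_g$ in these variables, and $u_{F'}\geq1$ by \eqref{eqn:step}.

Finally, multiply \eqref{eqn:local} by $\deg D$ and sum.
Since $g$ has bidegree $(\epsilon,\epsilon)$, the first term contributes $\epsilon(d_1+d_2)$.
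The second is given by \eqref{eqn:count}, and we obtain \eqref{eqn:defect}.
\end{proof}

Summing \eqref{eqn:box} along a row shows that $d_2\geq d_0$.
Summing it down the column of $F$ then gives
\begin{equation}\label{eqn:column}
 d_3-d_0\geq d_3-d_2=\sum_{H}(2+U_H),
\end{equation}
where $H$ runs over the faces of that column from $\Sigma$ up to and including $F$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The inequality in (i) follows from \eqref{eqn:formula} and Lemma \ref{lem:positive}.
On the first face of a diagonal, $0\leq u_F=-\sigma_3(F)$, so $U_F=0$.
In an ABS system all vertices are flat, so $U$ vanishes everywhere by Lemma \ref{lem:vertex}.

In (ii), the degree is $9+U_{F'}$, while $U_F=0$ and $d_3-d_0=2$ on $F$.
The assertion follows from Lemma \ref{lem:vertex} and Proposition \ref{prop:ABS}.

Suppose that the conclusion of (iii) fails.
Then every square of some fixed size has a non-flat interior vertex.
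Let $\delta(k)$ be the least degree on the levels $\geq k$.
There is a constant $L$ such that each vertex $w$ of level $\geq k+L$ lies above and to the right of two blocks that have non-flat centers and lie on levels $\geq k$.
Adding \eqref{eqn:defect} for these two blocks and using \eqref{eqn:formula}, we get $3d_w\geq4\delta(k)$.
So $\delta(k)$ grows exponentially, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
On level $k$ we have $N_v=k(k+1)/2$, which gives the ABS case.
Otherwise, by Proposition \ref{prop:ABS}, the set $\mathcal F$ of faces above $\Sigma$ with non-flat upper right corner is non-empty.
Let $P$ be a period in both directions.
For $F\in\mathcal F$, let $F^+$ be the next face of $\mathcal F$ on its diagonal.
The map $F\mapsto F^+$ is injective and raises the level by at most $2P$.
By Lemma \ref{lem:vertex}, $U_{F'}=U_{F^+}$.
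So \eqref{eqn:defect} and \eqref{eqn:column} give
\[
 2U_F+U_{F^+}\geq2+\sum_{i\geq0}U_{F-(0,iP)},
\]
where faces below $\Sigma$ are omitted.

Let $T(k)$ be the sum of $U_F$ over the faces $F\in\mathcal F$ of level at most $k$, taken modulo translation by $(P,-P)$.
Then $T$ is non-decreasing and eventually positive, and
\[
 3T(k+2P)\geq\sum_{i\geq0}T(k-iP)\geq6T(k-5P).
\]
Thus $T$ grows exponentially.
By \eqref{eqn:formula}, $d(k+L)\geq T(k)$ for a constant $L$, so the entropy is positive.

For constant coefficients, put $\Delta_k=d(k+1)-d(k)$.
This sequence increases, by \eqref{eqn:box}.
Substituting \eqref{eqn:box} into \eqref{eqn:defect} gives
\[
 2(\Delta_k-\Delta_{k-1})+\Delta_{k+2}-\Delta_{k+1}\geq\Delta_k+\Delta_{k-1}.
\]
Hence $\Delta_{k+2}\geq3\Delta_{k-1}$, and the entropy is at least $\frac13\log3$.
\end{proof}

\begin{remark}
Theorem \ref{thm:periodic} needs some assumption on the coefficients.
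If only finitely many vertices are non-flat, then $U_F$ is bounded, by Lemma \ref{lem:vertex}.
The growth is then still quadratic.
\end{remark}

\section{Elliptic difference equations of high order}\label{sec:ode}

In this section, we classify the integrable elliptic equations \eqref{eqn:ode} for large $p$ and $q$.

We allow the three kinds of dependence on $j$ that occur in Sakai's list.
That is, the coefficients of $Q_j$ are rational functions on $\bbC$, $\bbC^*$ or an elliptic curve, evaluated along an orbit of a translation of infinite order.
Constant coefficients are included.
Let $d_j$ be the degree of $y_j$ on the space $X=(\bbP^1)^{p+q}$ of initial values $y_0,\dots,y_{p+q-1}$.
The entropy is $\limsup j^{-1}\log d_j$.
Setting $x_{m,n}=y_{pm+qn}$ lifts \eqref{eqn:ode} to a lattice system on a half-plane.

\begin{theorem}\label{thm:ode}
Let $p,q\geq40$ be coprime, and let every $Q_j$ be elliptic.
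Equation \eqref{eqn:ode} has zero entropy if and only if, for some $j_0$, its lift is M\"obius equivalent to {\rm Q4} on every rectangle in the half-plane $pm+qn\geq j_0$.
In that case $d_j=O(j^2)$, and after M\"obius transformations of the $y_j$ only finitely many different equations $Q_j=0$ occur.
\end{theorem}

Lemma \ref{lem:diagonal} is not available here, because a singularity can travel round the periodic direction and meet itself.
We use instead inequalities that hold along every divisor.

Consider a square of side $40$ on which $pm+qn$ is large.
Its left and lower sides lie within one period of a staircase invariant under $(q,-p)$.
The $p+q$ values on that staircase are birational coordinates on $X$.
So the values on these two sides are algebraically independent, and hence so are those on any monotone path in the square.
All configurations below lie in such a square.

Fix a prime divisor $D\subset X$, and keep the notation $\nu$, $\sigma_i$; the identity \eqref{eqn:count} still holds.
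For a rational differential form $\omega$, let $\lambda(\omega)$ be its order along $D$ as a section of $\Omega^\bullet_X(\log D)$.
Then $\nu(\omega)\geq\lambda(\omega)-1$ and $\lambda(df)\geq\nu(f)$.
If $\eta$ is a non-zero product of one-forms, possibly empty, then
\begin{equation}\label{eqn:super}
 \lambda(\omega\wedge\eta\wedge\omega')\geq\lambda(\omega\wedge\eta)+\lambda(\eta\wedge\omega')-\lambda(\eta).
\end{equation}
To see this, rescale $\eta$ to a product of members of a local basis of $\Omega_X^1(\log D)$, and compute modulo those members.

A \emph{ribbon} $I$ is a path $v_0,\dots,v_{\ell+1}$ that turns alternately left and right, together with the faces $F_i\ni v_{i-1},v_i,v_{i+1}$ for $1\leq i\leq\ell$.
Let $s^{(i)}$ be the derivative of $Q_{F_i}$ with respect to the variable at its fourth corner.
Put
\[
 \omega_I=\frac{dx_{v_0}\wedge\dots\wedge dx_{v_{\ell+1}}}{s^{(1)}\cdots s^{(\ell)}},\qquad
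 A_I=\lambda(\omega_I),\qquad B_I=\max(A_I-1,0).
\]
Edges are the ribbons with $\ell=0$, and faces are those with $\ell=1$.
For a face, $A_F$ does not depend on the choice of path, since $\sum s_i\,dx_i=0$.

\begin{lemma}\label{lem:ribbon}
The following hold.
\begin{enumerate}
\item[(i)] If $K\subset I$ are ribbons, then $A_K\leq A_I$. Also, $\sigma_i(F)\leq A_F$.
\item[(ii)] If a ribbon is the union of ribbons $I$ and $J$ that overlap in a ribbon $K$, then $B_{I\cup J}\geq B_I+B_J-B_K$.
\item[(iii)] For the four edges $e$ of a face $F$, we have $\sum_e(B_F-B_e)\geq\frac13B_F$.
\item[(iv)] The sum $\sum_D\deg D\cdot B_I$ is at most a linear combination of the degrees at the vertices of $I$. The coefficients depend only on the shape of $I$, and their sum is $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For two corners of a face, write $A_{ij}=\lambda(dx_i\wedge dx_j)$.
By Lemma \ref{lem:curves}(iii), we may replace $x_k$ in $dx_i\wedge dx_j\wedge dx_k$ by a function of order at least $\sigma_l$.
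Moreover, $h_{ij}$ is a local coordinate along the smooth curve $C_{ij}$.
Together with \eqref{eqn:hss}, these facts give
\begin{equation}\label{eqn:chain}
 A_F\geq A_{ij}\geq\sigma_k+\sigma_l .
\end{equation}
By \eqref{eqn:super}, $A_{I\cup J}\geq A_I+A_J-A_K$.
Adding one face at a time proves (i).
Then (ii) follows, because $\max(t-1,0)$ is convex and non-decreasing in $t$.

For (iii), put $A_v=\lambda(dx_v)$.
Let $e,e'$ be the edges of $F$ at a corner $v$, and let $l$ be the opposite corner.
By \eqref{eqn:super}, $A_F+\sigma_l\geq A_e+A_{e'}-A_v$, and $A_e\geq A_v+A_w$ for $e=vw$.
Summing over the corners gives
\[
 4A_F+\sum_l\sigma_l\geq\frac32\sum_eA_e .
\]
Since $Y$ is smooth, one of the $\sigma_l$ is zero.
So $\sum_l\sigma_l\leq\frac32A_F$ by \eqref{eqn:chain}, and therefore $\sum_e(A_F-A_e)\geq\frac13A_F$.
This gives (iii) if all $A_e\geq1$.
If some $A_e=0$, the corresponding term in (iii) already equals $B_F$.

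For (iv), note that $B_I\leq\nu(\omega_I)$.
This is clear if $A_I\geq1$.
If $A_I=0$, all $s^{(i)}$ are units by (i), so $\omega_I$ is regular along $D$.
Thus $\omega_I$ is a non-zero regular section of $\Omega_X^{\ell+2}\otimes\mathcal L$, where the line bundle $\mathcal L$ has total degree
\[
 2\sum_{i=0}^{\ell+1}d_{v_i}-\sum_{i=1}^{\ell}\deg s^{(i)} .
\]
The bundle $\Omega_X^{\ell+2}$ is a sum of line bundles of non-positive degrees.
So this expression bounds the degree of the divisorial zeros of $\omega_I$.
By \eqref{eqn:count}, its coefficients add up to $2(\ell+2)-2\ell=4$.
\end{proof}

Any three of the four faces at a vertex form a ribbon.
We write $J(H)$ for the one that omits the face $H$.

\begin{lemma}\label{lem:nonflat}
Let $v$ be a non-flat vertex, with lower left and upper right faces $F$ and $F'$.
Then $\sigma_0(F)\leq2B_{J(F')}+B_{J(F)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ribbon}(i), $\sigma_0(F)\leq A_F\leq A_{J(F')}$.
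So the inequality can fail only if these three numbers equal $1$ and $A_{J(F)}\leq1$.
Assume this.

For each face $H$ at $v$, let $s_H$ be the derivative of $Q_H$ with respect to the variable at the corner opposite to $v$.
Up to sign, $\omega_{J(H)}/s_H$ is the Poincar\'e residue of the four equations in the nine variables of the block.
Indeed, their Jacobian matrix in the four variables off the path is triangular.
Hence $A_{J(H)}-\nu(s_H)$ is independent of $H$.
For $H=F$ it is at most $0$.
For $H\neq F$, the ribbon $J(H)$ contains $F$, so $A_{J(H)}\geq1$.
Thus all four $s_H$ vanish on $D$, which means that $D$ satisfies the equations of the four curves at $v$.

The image of $D$ in the smooth curve $Z_0(F)$ is not a point, since otherwise an edge of $F$ would have $A_e\geq2>A_F$.
By Lemma \ref{lem:criterion}, $v$ is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
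By Lemma \ref{lem:criterion}, a vertex is flat exactly when the equations of its four curves define a set of positive dimension.
This is an algebraic condition on the coefficients.
It therefore holds either for finitely many values of $j=pm+qn$, or for all but finitely many.

Suppose that it holds for finitely many, and that the entropy is zero.
The translates of a ribbon $I$ are indexed by $j$.
Let $b_I(j)$ be the value of $\sum_D\deg D\cdot B_I$ for the $j$th translate, and put
\[
 \langle B_I\rangle=\lim_{r\uparrow1}\frac{\sum_jb_I(j)r^j}{\sum_jd_jr^j},
\]
where the sums start at a large value of $j$.
By zero entropy and Lemma \ref{lem:ribbon}(iv), the series converge and the quotient is bounded.
We take the limit along a sequence of $r$ for which it exists for the finitely many shapes used below.
The denominator tends to infinity, so this mean is unchanged when $I$ is translated.
Define $\langle\sigma_0\rangle$ in the same way.
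Then Lemma \ref{lem:ribbon}(iv) and \eqref{eqn:count} give
\[
 \langle B_I\rangle\leq4,\qquad\langle\sigma_0\rangle=2 .
\]

Let $\varphi=\langle B_F\rangle$, and let $\psi$ be the average of $\langle B_e\rangle$ over the two directions of edges.
By Lemma \ref{lem:ribbon}(iii), $\varphi-\psi\geq\varphi/12$.
A square of side $40$ contains a ribbon with $79$ faces, joined along $39$ horizontal and $39$ vertical edges.
Lemma \ref{lem:ribbon}(ii) gives
\[
 4\geq79\varphi-78\psi\geq\tfrac{15}{2}\varphi .
\]
Now let $J$ be $J(F)$ or $J(F')$.
Then $39$ successive translates of $J$ by $(1,-1)$ also form a ribbon with $79$ faces, and they overlap in single faces.
Hence $4\geq39\langle B_J\rangle-38\varphi$, and
\[
 \langle B_J\rangle\leq\tfrac{8}{15}+\tfrac{4}{39}<\tfrac23 .
\]
Lemma \ref{lem:nonflat} now gives $\langle\sigma_0\rangle<2$, a contradiction.
So zero entropy forces flatness for all large $j$.
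By Proposition \ref{prop:ABS}, the lift is then an ABS system on every rectangle in a half-plane.
It is Q4, because its curves are smooth.

Conversely, suppose that the lift is Q4 in such a half-plane.
Equation \eqref{eqn:ode} is obtained from it by identifying the initial values on a staircase periodically.
This cannot raise degrees, so $d_j=O(j^2)$ by the ABS case of \eqref{eqn:formula}.

For the last assertion, normalize each $y_j$ so that the double cover $E_v\to\bbP^1$ branches at the four zeros of the quartic $r$ of Q4.
Let $\Gamma$ be the finite group of M\"obius transformations that preserve these points.
Opposite edges of a Q4 face carry the same curve.
So the curves of the edges $(y_j,y_{j+p})$, for large $j$ in one class modulo $q$, lie in a single $\Gamma\times\Gamma$-orbit.
The same holds with $p$ and $q$ exchanged.
Finally, $C_{01}$ and $C_{02}$ leave two choices for $Z_3$, and $Z_3$ determines the equation up to an element of $\Gamma$ acting on $x_3$.
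\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For periodic systems of type Q, we have shown that three properties coincide: zero entropy, maximal cancellation on every $2\times2$ block, and membership of the ABS list.
Every integrable system in this class therefore inherits consistency around a cube, a Lax pair and B\"acklund transformations from Q1--Q4 \cite{ABS03}.

Two cases are not covered.
The first is that of equations which are not of type Q, such as the lattice KdV equation.
The proof of Lemma \ref{lem:diagonal} does not apply to them, and their classification by entropy remains open.
The second is that of Equation \eqref{eqn:ode} with $\min(p,q)<40$.
The constant $40$ comes from our estimates, and we do not expect it to be sharp.
It would be interesting to know whether any pair other than $p=q=1$ carries an elliptic Painlev\'e equation.

\appendix
\section{The equations Q1--Q4}\label{app}

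We recall the facts about the ABS list used in Proposition \ref{prop:ABS}; see \cite{ABS03,ABS09}.
The Jacobian form of Q4 is due to Hietarinta \cite{Hietarinta}.
With $a=\theta(\alpha)$, $b=\theta(\beta)$ and $c=\theta(\alpha-\beta)$, put
\[
 Q^{\alpha,\beta}=a(x_0x_1+x_2x_3)-b(x_0x_2+x_1x_3)-c(x_0x_3+x_1x_2)+abc\,R .
\]
The data are as follows, with $\delta\in\{0,1\}$ and $k^2\neq0,1$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
&$\theta(\alpha)$&$R$&$r(x)$\\
\hline
Q4&${\rm sn}(\alpha,k)$&$1+k^2x_0x_1x_2x_3$&$(1-x^2)(1-k^2x^2)$\\
Q3&$\sin\alpha$&$\delta$&$\delta-x^2$\\
Q2&$\alpha$&$x_0+x_1+x_2+x_3-\alpha^2+\alpha\beta-\beta^2$&$4x$\\
Q1&$\alpha$&$\delta$&$\delta$\\
\hline
\end{tabular}
\end{center}

Regard $r$ as a binary quartic, and let $E$ be the double cover $w^2=r(x)$ of $\bbP^1$.
Let $f_\alpha:E\to\bbP^1$ be the coordinate $x$ composed with the time-$\alpha$ flow of $w\partial_x+\frac12r'(x)\partial_w$.
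For example, $f_\alpha={\rm sn}(u+\alpha)$ for Q4, where $x={\rm sn}(u)$, and $f_\alpha=x+\alpha w$ for Q1.
We require $a,b,c$ to be finite and non-zero.
Equivalently, none of $f_0,f_\alpha,f_\beta$ is a M\"obius transform of another.
By Lemma \ref{lem:curves}(iii), this is automatic when they are the coordinates on a singular curve of a polynomial of type Q.

\begin{enumerate}
\item[(A1)] $Q^{\alpha,\beta}$ is invariant under the permutations $(01)(23)$ and $(02)(13)$.
\item[(A2)] $Q^{\alpha,\beta}$ is of type Q, and $(f_0,f_\alpha,f_\beta)$ maps $E$ isomorphically onto its curve $Z_3$.
\item[(A3)] Let $C$ be a curve of bidegree $(2,2)$ containing no horizontal or vertical line. After a M\"obius transformation of the first coordinate, $C$ can be identified with one of the curves $E$ so that this coordinate is $f_0$. For any such identification, the second coordinate is a M\"obius transform of some $f_\alpha$.
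\end{enumerate}

Here (A1) is visible from the formula, and (A2) expresses the addition theorem for $f_\alpha$.
For (A3), the first projection presents $C$ as a double cover defined by a binary quartic, and the table lists all normal forms of such quartics.
The second projection is given by the complete linear system of a line bundle that has the same degree as $f_0^*\mathcal O(1)$ on each component.
The map $\alpha\mapsto f_\alpha^*\mathcal O(1)\otimes f_0^*\mathcal O(-1)$ is a non-trivial holomorphic homomorphism from $\bbC$ to the connected one-dimensional group ${\rm Pic}^0(E)$.
It is therefore surjective, so this line bundle is $f_\alpha^*\mathcal O(1)$ for some $\alpha$.

\end{document}
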